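\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\GEM}{GEM}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Var}{Var}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\da}{\downarrow}

\title[The Poisson--Dirichlet law for random multicurves]{A short proof of the Poisson--Dirichlet law \\ for random multicurves in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delecroix and Liu proved that the normalized lengths of the components of a random multicurve on a hyperbolic surface of genus $g$ converge in law, as $g\to\infty$, to the Poisson--Dirichlet distribution of parameter $1/2$. Their argument combines the large genus asymptotics of intersection numbers and of Masur--Veech volumes with a computation of moments and singularity analysis. We give a short proof that uses none of these. Beyond the counting theorems in fixed genus, which define the random variable, it needs only the Virasoro constraints and the value of the one-point correlators.
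\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lengths of the components of a multicurve in large genus}
Fix a closed oriented hyperbolic surface $X$ of genus $g\ge2$. A \emph{multicurve} on $X$ is a formal sum $\gamma=m_1\gamma_1+\dots+m_k\gamma_k$ of disjoint simple closed geodesics with \emph{multiplicities} $m_i\in\NN=\{1,2,\dots\}$. Its $i$-th component has length $m_i\ell_X(\gamma_i)$, and these lengths add up to $\ell_X(\gamma)$. Dividing them by $\ell_X(\gamma)$, sorting them in decreasing order and appending zeros gives a point $\hat\ell^{\da}_X(\gamma)$ of
\[
\Delta\coloneqq\{x\in[0,1]^\NN : x_1+x_2+\cdots\le1\}.
\]
We give $\Delta$ the product topology and write $x^\da$ for the decreasing rearrangement of $x\in\Delta$.

The work of M.~Mirzakhani~\cite{Mir08,Mir16}, F.~Arana-Herrera~\cite{AH22} and M.~Liu~\cite{Liu22} yields a limit law in each genus.

\begin{thm}\label{thm:Lg}
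Let $m\in\NN\cup\{\infty\}$. Choose $\gamma$ uniformly among the multicurves on $X$ of length at most $R$ whose multiplicities are at most $m$. As $R\to\infty$, the vector $\hat\ell^\da_X(\gamma)$ converges in distribution to a random variable $L^{(g,m)\da}$ whose law depends only on $g$ and $m$.
\end{thm}

Let $U_1,U_2,\dots$ be independent with law $\Beta(1,1/2)$, that is, with density $\frac12(1-x)^{-1/2}$ on $(0,1)$. The sequence
\[
\big(U_1,\ (1-U_1)U_2,\ (1-U_1)(1-U_2)U_3,\ \dots\big)
\]
has sum $1$ almost surely. Its law is called $\GEM(1/2)$, and the law of its decreasing rearrangement is the \emph{Poisson--Dirichlet distribution} $\PD(1/2)$. We give a new proof of the following theorem of V.~Delecroix and M.~Liu.

\begin{thm}[\cite{DL}]\label{thm:PD}
Let $m\in\NN\cup\{\infty\}$. Then $L^{(g,m)\da}$ converges in distribution to $\PD(1/2)$ as $g\to\infty$.
\end{thm}

\subsection{Further remarks}
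\subsubsection{The original proof}
The law of $L^{(g,m)\da}$ is a sum over stable graphs, weighted by intersection numbers of $\psi$-classes. The proof in~\cite{DL} imports two large genus results. The first is the uniform asymptotic formula for these numbers, due to A.~Aggarwal~\cite{Agg21} (see also~\cite{GY,GYZ}). The second, from~\cite{Agg21,DGZZ22}, says that graphs with several vertices or with many edges are negligible. The moments of the size-biased lengths are then computed for the remaining graphs, and evaluated by singularity analysis together with a contour estimate for the truncation.

We replace both imported results by a single induction, Theorem~\ref{thm:flat}. The idea is to work with \emph{disconnected} correlators. They satisfy a linear recursion, and they already contain the sum over all ways of grouping half-edges into vertices. So we never sort graphs by their number of vertices, nor truncate the number of edges.

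\subsubsection{Sources of the ideas}
Aggarwal~\cite{Agg21} introduced the device of applying the Virasoro constraint at the smallest index, so that the number of marked points tends to decrease. The normalization~\eqref{eq:W} is, up to a factor $4$, the one used for connected correlators by J.~Guo, D.~Yang and D.~Zagier~\cite{GYZ}, following~\cite{GNYZ}. The estimates of~\cite{Agg21,GYZ} are much sharper than ours when there are many marked points. We accept an error that is exponential in the number of points, and this lets a standard Foster--Lyapunov drift argument give the upper and lower bounds at once.

The law $\nu_N$ below describes the cycle lengths of a random permutation in which a cycle of length $j$ has weight $\frac12\sum_{i\le m}i^{-2j}$. These weights were found by V.~Delecroix, \'E.~Goujard, P.~Zograf and A.~Zorich~\cite{DGZZ22} in their study of the number of components. Size-biased sampling is the classical route to Poisson--Dirichlet limits~\cite{DJ89,ABT03}, and it is also used in~\cite{DL}.

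\subsection{Proof overview and structure of the paper}
Section~\ref{sec:background} states the results that we quote. In Section~\ref{sec:mixture} we write the law of $L^{(g,m)\da}$ exactly as a mixture of Dirichlet distributions. The mixing measure is an explicit product measure multiplied by a normalized correlator. Section~\ref{sec:flat} shows that normalized correlators are nearly constant. In Section~\ref{sec:reduction} we deduce that $L^{(g,m)\da}$ is close to a rescaled random partition of $3g-3$. Section~\ref{sec:main} finds the limit of that partition.

\section{Background material}\label{sec:background}

\subsection{$\psi$-classes and Virasoro constraints}
An \emph{odd tuple} is a nonempty finite sequence $\lambda=(\lambda_1,\dots,\lambda_n)$ of positive odd integers. We write $|\lambda|$ for its sum. If $|\lambda|=3(2g-2+n)$ for an integer $g\ge0$, we set
\[
\langle\lambda\rangle\coloneqq\lambda_1!!\cdots\lambda_n!!\int_{\overline{\mathcal M}_{g,n}}\psi_1^{(\lambda_1-1)/2}\cdots\psi_n^{(\lambda_n-1)/2},
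\]
and otherwise $\langle\lambda\rangle\coloneqq0$. These numbers are nonnegative and symmetric in the entries of $\lambda$. Since $(2d+1)!=2^d\,d!\,(2d+1)!!$, the Kontsevich polynomial, which is the top-degree part of the Weil--Petersson volume polynomial, reads
\begin{equation}\label{eq:V}
V_{g,n}(x_1,\dots,x_n)=\sum_{|\lambda|=3(2g-2+n)}\langle\lambda\rangle\prod_{i=1}^n\frac{x_i^{\lambda_i-1}}{\lambda_i!}.
\end{equation}
The \emph{disconnected correlator} is
\begin{equation}\label{eq:A}
A(\lambda)\coloneqq\sum_{\pi}\ \prod_{\beta\in\pi}\langle\lambda_\beta\rangle,
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$ and $\lambda_\beta=(\lambda_i)_{i\in\beta}$. It vanishes unless $3$ divides $|\lambda|$. By the exponential formula, $A(\lambda)=\partial_{\lambda_1}\cdots\partial_{\lambda_n}\tau|_{p=0}$, where
\[
\tau(p_1,p_3,\dots)\coloneqq\exp\Big(\sum_{n\ge1}\frac1{n!}\sum_{\lambda_1,\dots,\lambda_n}\langle\lambda\rangle\,p_{\lambda_1}\cdots p_{\lambda_n}\Big),\qquad\partial_a\coloneqq\frac{\partial}{\partial p_a}.
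\]

\begin{thm}[\cite{Wit91,Kon92,DVV91}]\label{thm:WK}
For every odd $a\ge1$,
\[
\partial_a\tau=\Big(\sum_b b\,p_b\,\partial_{a+b-3}+\frac12\sum_{b+c=a-3}\partial_b\partial_c+\frac{\delta_{a,3}}8+\frac{\delta_{a,1}}2\,p_1^2\Big)\tau,
\]
where $b,c$ are positive and odd and $\partial_{-1}\coloneqq0$. Moreover $\langle 6g-3\rangle=(6g-3)!!/(24^g\,g!)$ for $g\ge1$.
\end{thm}

These are the usual Virasoro constraints, recalled for instance in~\cite[Section~1]{GYZ}, after the substitution $t_d=(2d+1)!!\,p_{2d+1}$.

\subsection{Stable graphs and random multicurves}
A \emph{stable graph} $\Gamma$ consists of a finite nonempty set of half-edges, a pairing of them into edges, a partition of them into vertices, and a genus $g_v\ge0$ at each vertex $v$. The graph must be connected, and the degrees $n_v$ must satisfy $2g_v-2+n_v>0$. The genus $g$ of $\Gamma$ is given by $2g-2=\sum_v(2g_v-2+n_v)$. Automorphisms are permutations of the half-edges that preserve this structure. Taking the dual graph identifies the topological types of multicurves in genus $g$ with the isomorphism classes of pairs $(\Gamma,\bmm)$, where $\bmm=(m_e)_e$ assigns a positive integer to each edge.

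Attach a variable $x_e$ to each edge and put
\[
F_\Gamma(x)\coloneqq\prod_ex_e\prod_vV_{g_v,n_v}(x_v),
\]
where $x_v$ lists the variables of the half-edges at $v$. Let $\mu_{\Gamma,\bmm}$ be the measure on the simplex $\{x_e\ge0,\ \sum_ex_e=1\}$ with density $F_\Gamma((x_e/m_e)_e)/\prod_em_e$, with respect to Lebesgue measure in all coordinates but one. Write $\|\mu_{\Gamma,\bmm}\|$ for its mass.

\begin{thm}\label{thm:count}
Let $X$ have genus $g\ge3$, let $\gamma$ be uniform among the multicurves of length at most $R$, and let $R\to\infty$.
\begin{enumerate}
\item The probability that $\gamma$ has type $(\Gamma,\bmm)$ converges. The limits add up to $1$ and are proportional to $\|\mu_{\Gamma,\bmm}\|/|\Aut(\Gamma,\bmm)|$.
\item Conditionally on this type, the law of $\hat\ell^\da_X(\gamma)$ converges to the image of $\mu_{\Gamma,\bmm}/\|\mu_{\Gamma,\bmm}\|$ under $x\mapsto x^\da$.
\end{enumerate}
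\end{thm}

Part (1) is~\cite[Theorems 1.1, 1.2 and 5.3]{Mir08}, in the form given in~\cite[Theorem~1.22]{DGZZ21}; we count automorphisms as in~\cite{DL}. Part (2) is due to~\cite{AH22,Liu22}.

By Scheff\'e's lemma the convergence in (1) holds in total variation. We may therefore condition on the multiplicities and sum (2) over the types. By the orbit--stabilizer formula, for bounded measurable $f$ on $\Delta$ this gives
\begin{equation}\label{eq:law}
\EE f(L^{(g,m)\da})=\frac{I(f)}{I(1)},\qquad
I(f)\coloneqq\sum_{\Gamma}\frac1{|\Aut\Gamma|}\sum_{\bmm\,:\,m_e\le m}\int f(x^\da)\,d\mu_{\Gamma,\bmm}(x),
\end{equation}
where $\Gamma$ runs over the isomorphism classes of stable graphs of genus $g$.

\section{Length vectors as Dirichlet mixtures}\label{sec:mixture}

For an odd tuple $\lambda$ with $n$ entries and $|\lambda|=3\chi$, $\chi\in\NN$, define
\begin{equation}\label{eq:W}
W(\lambda)\coloneqq\frac{A(\lambda)}{2^n\,(3/2)^\chi\,(\chi-1)!}.
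\end{equation}

Let $\Lambda_N$ be the set of odd tuples $\lambda=(a_1,b_1,\dots,a_k,b_k)$, of any even length, with $|\lambda|=2N$. We view $\lambda$ as $k$ edges whose halves carry the labels $a_i$ and $b_i$, and we put $j_i\coloneqq(a_i+b_i)/2$. A partition $\pi$ in~\eqref{eq:A} assembles these half-edges into a graph. Let $A^c(\lambda)$ be the part of the sum~\eqref{eq:A} for which this graph is connected. When $3\mid N$, let $W^c(\lambda)$ be $A^c(\lambda)$ normalized as in~\eqref{eq:W}. Finally, with $\zeta_m(s)\coloneqq\sum_{i=1}^mi^{-s}$, set
\begin{equation}\label{eq:q}
q(\lambda)\coloneqq\frac1{k!}\prod_{i=1}^k\rho(a_i,b_i),\qquad
\rho(a,b)\coloneqq\frac{\zeta_m(a+b)}{a+b}\cdot\frac1{2^{a+b-1}}\binom{a+b}{a}.
\end{equation}

\begin{thm}\label{thm:mixture}
Let $g\ge3$ and $N=3g-3$. Draw $\lambda\in\Lambda_N$ with probability proportional to $q(\lambda)W^c(\lambda)$. Then draw $D_\lambda$ from the Dirichlet distribution with parameters $(2j_1,\dots,2j_k)$, whose density on the simplex is
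\[
(2N-1)!\prod_{i=1}^k\frac{x_i^{2j_i-1}}{(2j_i-1)!}.
\]
The vector $D_\lambda^\da$ has the law of $L^{(g,m)\da}$.
\end{thm}

\begin{proof}
Fix $k$ ordered and oriented edges. A group of order $2^kk!$ acts on the stable graph structures on these edges. The orbits are the isomorphism classes and the stabilizers are the automorphism groups. So in~\eqref{eq:law} we may sum over all such structures, with weight $1/(2^kk!)$.

Expand each factor $V_{g_v,n_v}$ by~\eqref{eq:V}. This puts an odd label on every half-edge. The labels at $v$ determine $g_v$, and the graph has genus $g$ exactly when all the labels add up to $6g-6=2N$. The sum thus runs over $\lambda\in\Lambda_N$ and over the partitions $\pi$ that give a connected graph, and the vertices contribute $A^c(\lambda)$ in total. The $i$-th edge contributes $m_i^{-2j_i}x_i^{2j_i-1}/(a_i!\,b_i!)$. Summing over $m_i\le m$ and integrating, we get
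\[
(2N-1)!\,I(f)=\sum_{\lambda\in\Lambda_N}\frac{A^c(\lambda)}{2^kk!}\prod_{i=1}^k\frac{\zeta_m(2j_i)\,(2j_i-1)!}{a_i!\,b_i!}\cdot\EE f(D_\lambda^\da).
\]
The coefficient of $\EE f(D_\lambda^\da)$ equals $4^{N-k}q(\lambda)A^c(\lambda)$. By~\eqref{eq:W}, this is $q(\lambda)W^c(\lambda)$ times $4^N(3/2)^{2g-2}(2g-3)!$, a factor independent of $\lambda$.
\end{proof}

\section{Correlators in the asymptotic regime}\label{sec:flat}

Let $\phi(1)\coloneqq3/4$ and $\phi(n)\coloneqq(3/2)^n$ for $n\ge2$. If the odd tuple $\lambda$ has $n$ entries, of which $u$ are equal to $1$, put
\[
\Phi(\lambda)\coloneqq\phi(n)\,\lfloor u/3\rfloor!\,.
\]

\begin{thm}\label{thm:flat}
There are constants $w>0$ and $C$ such that, for every odd tuple $\lambda$ whose sum is divisible by $3$,
\[
|W(\lambda)-w|\le C\,\frac{\Phi(\lambda)}{|\lambda|}.
\]
\end{thm}

Let $T=|\lambda|\ge6$ be divisible by $3$. By symmetry we may write $\lambda=(a,\lambda')$ with $a$ a \emph{smallest} entry. Differentiate the equation of Theorem~\ref{thm:WK} along the entries of $\lambda'$, set $p=0$, and divide by $2^{n-1}(3/2)^{\chi-1}(\chi-2)!$, where $\chi=T/3$. The result is
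\begin{equation}\label{eq:rec}
(T-3)\,W(\lambda)=KW(\lambda),
\end{equation}
where, for a function $f$ on odd tuples,
\begin{align*}
Kf(\lambda)\coloneqq{}&\sum_{i=1}^{n-1}\lambda'_i\,f(\lambda'_1,\dots,\lambda'_i+a-3,\dots,\lambda'_{n-1})+2\sum_{b+c=a-3}f(b,c,\lambda')\\
&+\frac{\delta_{a,3}}8\,f(\lambda')+\delta_{a,1}\frac{(u-1)(u-2)}8\,f(\lambda'').
\end{align*}
Terms with an entry $-1$ are omitted. The last term occurs only if $u\ge3$, and $\lambda''$ is $\lambda$ with three entries $1$ deleted. All coefficients are nonnegative, and all tuples on the right have sum $T-3$. The next lemma says that $K/(T-3)$ is nearly a Markov kernel, and that it contracts $\Phi$ for large $T$.

\begin{lem}\label{lem:drift}
If $n\ge2$, then $|K1(\lambda)-(T-3)|\le n^2$ and $K\Phi(\lambda)\le\frac{17}{18}\,T\,\Phi(\lambda)$.
\end{lem}

\begin{proof}
Suppose that $a\ge3$. The coefficients of the first sum add up to $T-a$. The second sum has $(a-3)/2$ terms, so its coefficients add up to $a-3$. Hence $K1=T-3+\delta_{a,3}/8$. No tuple involved has more than two entries $1$, so all the factorials in $\Phi$ equal $1$. Since $\phi$ is increasing and $a\le T/n$,
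\[
K\Phi(\lambda)\le(T-a)\,\phi(n-1)+a\,\phi(n+1)\le T\Big(\frac{n-1}n\,\phi(n-1)+\frac1n\,\phi(n+1)\Big).
\]
The last bracket is $\frac{11}{12}\phi(n)$ for $n=2$, and $(\frac23+\frac5{6n})\phi(n)\le\frac{17}{18}\phi(n)$ for $n\ge3$.

Suppose now that $a=1$. Then $K1=T-u+(u-1)(u-2)/8$, which differs from $T-3$ by at most $n+n^2/8\le n^2$. Each tuple in the first sum has $n-1$ entries, at most $u$ of them equal to $1$. As $\phi(n-1)\le\frac23\phi(n)$, this sum contributes at most $\frac23(T-u)\Phi(\lambda)$ to $K\Phi(\lambda)$. If $u\ge3$, then
\[
\Phi(\lambda'')\le\frac23\cdot\frac{\Phi(\lambda)}{\lfloor u/3\rfloor}\le\frac23\cdot\frac{3\,\Phi(\lambda)}{u-2},
\]
so the last term contributes at most $\frac23u\,\Phi(\lambda)$. Altogether $K\Phi(\lambda)\le\frac23T\,\Phi(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The tuples with one entry are the $(6g-3)$ with $g\ge1$. By Theorem~\ref{thm:WK},
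\[
\frac{W(6g+3)}{W(6g-3)}=\frac{(6g+3)(6g+1)(6g-1)}{54\,(g+1)\,(2g)\,(2g-1)}=1+O(g^{-2}).
\]
So $W(6g-3)=w+O(1/g)$ for some $w>0$, and the theorem holds for $n=1$ with some constant $C_1$.

For $T\in3\NN$, let $\varepsilon_T$ be the maximum of $T\,|W(\lambda)-w|/\Phi(\lambda)$ over the finitely many odd tuples of sum $T$. Let $T\ge6$ and $n\ge2$. Equation~\eqref{eq:rec} gives
\[
(T-3)(W-w)=K(W-w)+w\,\big(K1-(T-3)\big).
\]
Lemma~\ref{lem:drift} and the inequality $n^2\le4(3/2)^n$ then yield
\[
(T-3)\,|W(\lambda)-w|\le\Big(\frac{\varepsilon_{T-3}}{T-3}\cdot\frac{17}{18}\,T+4w\Big)\Phi(\lambda).
\]
Together with the case $n=1$, this shows that
\[
\varepsilon_T\le\frac{17}{18}\Big(\frac T{T-3}\Big)^2\varepsilon_{T-3}+8w+C_1.
\]
The coefficient of $\varepsilon_{T-3}$ tends to $17/18<1$, so the sequence $(\varepsilon_T)$ is bounded.
\end{proof}

\section{Reduction to random partitions}\label{sec:reduction}

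Let $Q(z)\coloneqq\sum_{j\ge1}\frac{\zeta_m(2j)}{2j}z^j$ and $h_N\coloneqq[z^N]\,e^{Q(z)}$. The formula
\[
\nu_N(j_1,\dots,j_k)\coloneqq\frac1{h_N\,k!}\prod_{i=1}^k\frac{\zeta_m(2j_i)}{2j_i}
\]
defines a probability measure on the tuples of positive integers with sum $N$. The measure $\nu_0$ is carried by the empty tuple. In this section all implied constants are absolute.

\begin{thm}\label{thm:reduction}
Let $g\ge3$ and $N=3g-3$. One can couple $L^{(g,m)\da}$ with a tuple $J$ of law $\nu_N$ so that
\[
\EE\,\big\|L^{(g,m)\da}-J^\da/N\big\|_\infty=O(g^{-3/8}).
\]
\end{thm}

The binomial coefficients $\binom{2j}a$ with $a$ odd add up to $2^{2j-1}$. By~\eqref{eq:q},
\[
\sum_{a,b\text{ odd}}\rho(a,b)\,z^{(a+b)/2}=Q(z).
\]
Hence $q$ has mass $h_N$ on $\Lambda_N$, and $(j_1,\dots,j_k)$ has law $\nu_N$ under $q/h_N$. We will show that the factor $W^c$ in Theorem~\ref{thm:mixture} hardly changes this measure.

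Since $0\le\zeta_m(2j)-1\le4^{1-j}(\zeta(2)-1)$, we can write
\[
Q(z)=-\tfrac12\log(1-z)+S(z),
\]
where $S$ has nonnegative coefficients and $S(2)=O(1)$.

\begin{lem}\label{lem:h}
We have $h_N\sim e^{S(1)}/\sqrt{\pi N}$ as $N\to\infty$. Moreover $h_N=O(1)$ and $1/h_N=O(\sqrt N)$ for $N\ge1$.
\end{lem}

\begin{proof}
Let $c_N\coloneqq[z^N](1-z)^{-1/2}=4^{-N}\binom{2N}N\sim1/\sqrt{\pi N}$, and write $e^{S(z)}=\sum_is_iz^i$. Then $h_N=\sum_{i\le N}s_ic_{N-i}$ with $s_0=1$ and $s_i\ge0$, so $c_N\le h_N\le e^{S(1)}$. From $c_{N-1}/c_N=2N/(2N-1)$ we see that $c_{N-i}/c_N$ is at most $2^i$, and tends to $1$ for fixed $i$. As $\sum_is_i2^i<\infty$, dominated convergence gives $h_N/c_N\to e^{S(1)}$.
\end{proof}

\begin{lem}\label{lem:L1}
For $N\in3\NN$ we have $\sum_{\lambda\in\Lambda_N}q(\lambda)\,|W^c(\lambda)-w|=O(N^{-7/8})$.
\end{lem}

\begin{proof}
We first treat $W$. Let $B(z)$ be the part of the sum $\sum\rho(a,b)z^{(a+b)/2}$ in which $a=1$ or $b=1$. Since $\rho(1,2j-1)=\zeta_m(2j)\,2^{1-2j}$, we have $B(1)=O(1)$. If exactly $r$ of the $k$ edges of $\lambda$ carry a label $1$, then $\Phi(\lambda)\le(9/4)^k\lfloor2r/3\rfloor!$. There are $\binom kr$ choices for these edges. With $l=k-r$, we obtain
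\[
\sum_{\Lambda_N}q\,\Phi\le[z^N]\sum_{r,l\ge0}\frac{\lfloor2r/3\rfloor!}{r!\,l!}\Big(\frac94B(z)\Big)^r\Big(\frac94Q(z)\Big)^l=[z^N]\,\frac{G(z)}{(1-z)^{9/8}},
\]
where
\[
G(z)\coloneqq e^{9S(z)/4}\sum_{r\ge0}\frac{\lfloor2r/3\rfloor!}{r!}\Big(\frac94B(z)\Big)^r.
\]
The coefficients of $G$ are nonnegative, and $G(1)=O(1)$ because $\lfloor2r/3\rfloor!/r!\le1/\lceil r/3\rceil!$. The coefficients of $(1-z)^{-9/8}$ increase, and the $N$-th one is $O(N^{1/8})$. Hence $\sum_{\Lambda_N}q\,\Phi=O(N^{1/8})$, and Theorem~\ref{thm:flat} gives
\begin{equation}\label{eq:L1W}
\sum_{\Lambda_N}q\,|W-w|=O(N^{-7/8}).
\end{equation}

It remains to discard the disconnected graphs. Write $N=3t$. By~\eqref{eq:W}, \eqref{eq:L1W} and Lemma~\ref{lem:h}, for all $s\ge1$,
\[
Z_s\coloneqq\sum_{\Lambda_{3s}}4^{-k}q\,A=(9/4)^s\,(2s-1)!\sum_{\Lambda_{3s}}q\,W=O\big((9/4)^s\,(2s-1)!\big).
\]
The edges of a disconnected graph split into two nonempty sets with no common vertex. Therefore
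\[
0\le A(\lambda)-A^c(\lambda)\le\sum_EA(\lambda^E)\,A(\lambda^{\bar E}),
\]
where $E$ runs over the nonempty proper subsets of the $k$ edges, $\bar E$ is the complement, and $\lambda^E$ lists the labels of the edges in $E$. The even number $|\lambda^E|$ is a multiple of $6$ whenever $A(\lambda^E)\ne0$. Also $q(\lambda)=\binom k{|E|}^{-1}q(\lambda^E)\,q(\lambda^{\bar E})$. Summing over $\lambda$ gives
\[
(9/4)^t\,(2t-1)!\sum_{\Lambda_N}q\,(W-W^c)\le\sum_{s=1}^{t-1}Z_sZ_{t-s}.
\]
Since $(2s-1)!\,(2t-2s-1)!\le(2t-3)!$, we get $\sum_{\Lambda_N}q\,|W-W^c|=O(1/t)$. With~\eqref{eq:L1W}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The measure $wq$ on $\Lambda_N$ has mass $wh_N$. By Lemmas~\ref{lem:h} and~\ref{lem:L1}, the probability measures proportional to $qW^c$ and to $q$ are at total variation distance $O(N^{-7/8}/h_N)=O(N^{-3/8})$. So the tuple $\bj=(j_1,\dots,j_k)$ of Theorem~\ref{thm:mixture} can be coupled with $J$ so that $\PP(\bj\ne J)=O(N^{-3/8})$.

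Given $\lambda$, the $i$-th coordinate of $D_\lambda$ has mean $y_i=j_i/N$ and variance $y_i(1-y_i)/(2N+1)$. These variances add up to at most $1/(2N+1)$, so
\[
\EE\,\|D_\lambda-\bj/N\|_\infty\le(2N+1)^{-1/2}.
\]
Finally, the formula $x_i^\da=\sup_{|P|=i}\min_{l\in P}x_l$ shows that
\begin{equation}\label{eq:lip}
\|x^\da-y^\da\|_\infty\le\|x-y\|_\infty\qquad(x,y\in\Delta).
\end{equation}
The theorem now follows from Theorem~\ref{thm:mixture}.
\end{proof}

\begin{rem}
The constants were not needed, but they provide a check. Stirling's formula gives $w=1/(4\pi)$, and $e^{2S(1)}=\prod_{i=2}^m(1-i^{-2})^{-1}=2m/(m+1)$, read as $2$ for $m=\infty$. Lemmas~\ref{lem:h} and~\ref{lem:L1} and the proof of Theorem~\ref{thm:mixture} then give
\[
I(1)\sim\frac1{\pi\,(4g-4)!}\sqrt{\frac m{m+1}}\,\Big(\frac43\Big)^{4g-4}.
\]
This is the volume asymptotics of~\cite{Agg21,DGZZ22} that is used as an input in~\cite{DL}, where $I(1)/(6g-6)$ is denoted $b_{g,m}$.
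\end{rem}

\section{Size-biased sampling and proof of the main theorem}\label{sec:main}

Fix $m$, and let $J$ have law $\nu_N$. Remove the entries of $J$ one by one, each time choosing a remaining entry with probability proportional to its value. Let $J^*=(J_1^*,J_2^*,\dots)$ be the sequence of removed values, followed by zeros.

\begin{thm}\label{thm:GEM}
As $N\to\infty$, the sequence $J^*/N$ converges in distribution to $\GEM(1/2)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:PD}]
Suppose that $x^{(n)}\to x$ in $\Delta$ and that $\sum_ix_i=1$. For each $r$,
\[
\sup_{i>r}x^{(n)}_i\le1-\sum_{i\le r}x^{(n)}_i\xrightarrow[n\to\infty]{}1-\sum_{i\le r}x_i,
\]
and the limit is small for large $r$. So $x^{(n)}\to x$ uniformly. By~\eqref{eq:lip}, sorting is therefore continuous at $\GEM(1/2)$-almost every point. Theorem~\ref{thm:GEM} and the continuous mapping theorem show that $J^\da/N=(J^*/N)^\da$ converges in distribution to $\PD(1/2)$. By Theorem~\ref{thm:reduction}, so does $L^{(g,m)\da}$.
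\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GEM}]
Let $\bj'$ be a tuple with $k-1$ entries and sum $N-j$. There are $k$ positions at which $j$ can be inserted into $\bj'$. So the probability that the first step removes the value $j$ and leaves $\bj'$ is
\[
k\cdot\frac jN\cdot\frac{\zeta_m(2j)}{2j}\cdot\frac{h_{N-j}}{k\,h_N}\,\nu_{N-j}(\bj')=\frac{\zeta_m(2j)\,h_{N-j}}{2N\,h_N}\;\nu_{N-j}(\bj').
\]
Thus, given $J_1^*=j$, the remaining tuple has law $\nu_{N-j}$. Moreover, Lemma~\ref{lem:h} shows that for $0<x<1$,
\[
N\,\PP\big(J_1^*=\lceil Nx\rceil\big)\longrightarrow\tfrac12(1-x)^{-1/2}.
\]
Both sides are probability densities in $x$. By Scheff\'e's lemma, $J_1^*/N$ converges in distribution to $\Beta(1,1/2)$.

Put $N_i\coloneqq N-J_1^*-\dots-J_i^*$ and $Y_i\coloneqq J_i^*/N_{i-1}$, with $0/0\coloneqq0$. Suppose that $(Y_1,\dots,Y_i)$ converges in distribution to $(U_1,\dots,U_i)$. Then $N_i=N\prod_{l\le i}(1-Y_l)$ tends to infinity in probability. Given the first $i$ removed values, the remaining tuple has law $\nu_{N_i}$, so the conditional law of $Y_{i+1}$ tends to $\Beta(1,1/2)$ in probability. Hence $(Y_1,\dots,Y_{i+1})$ converges in distribution to $(U_1,\dots,U_{i+1})$. By induction this holds for every $i$. Since $J_i^*/N=Y_i\prod_{l<i}(1-Y_l)$, the theorem follows.
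\end{proof}

\end{document}
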